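\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}
\def\sX{\mathscr{X}}\def\sT{\mathscr{T}}\def\sE{\mathscr{E}}
\def\sY{\mathscr{Y}}\def\sW{\mathscr{W}}\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}\def\Id{\mathrm{Id}}\def\HS{{\rm HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{On the Signal Strength Needed to Estimate Rank-One Spiked Tensors under Heavy Tailed Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a rank-one tensor of order $p$ and dimension $d$ observed in independent noise with $\alpha\ge2$ moments. We determine, up to constants, the signal strength at which estimation becomes possible. It is $\max\{d^{1/2},d^{\gamma/\alpha}\}$, where $\gamma$ is an explicit function of the bounds placed on the coordinates of the singular vectors. For every $1\le\ell\le d$, we construct an estimator that runs in time $d^{O(\ell)}$ and attains the optimal rate once the signal exceeds a constant multiple of both this threshold and $d^{p/4}\ell^{-(p-2)/4}$. In particular, if no singular vector is close to a coordinate vector, then finite variance suffices for the entire tradeoff between statistical and computational efficiencies known under Gaussian noise, with no logarithmic loss.
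\end{abstract}

\section{Introduction}
Low rank approximation is a basic tool for the analysis of multiway data, and its simplest statistical model is the spiked tensor
\begin{equation}\label{eq:model}
\sX=\sT+\sE,\qquad \sT=\lambda\,u_1\otimes\cdots\otimes u_p .
\end{equation}
Here $u_1,\dots,u_p\in\RR^d$ are unknown unit vectors, $\lambda>0$ is the signal strength, and the entries of $\sE$ are independent and centered. We ask how large $\lambda$ has to be for the $u_k$ to be estimated, and at what computational cost.

Under Gaussian noise the optimal error is of order $\sqrt d/\lambda$. It is attained by tensor SVD when $\lambda\gtrsim d^{1/2}$, and in polynomial time when $\lambda\gtrsim d^{p/4}$ \citep{RM,HSS,ZX}. Between these two levels, time $d^{O(\ell)}$ suffices when
\begin{equation}\label{eq:gauss}
\lambda\gtrsim d^{p/4}\ell^{-(p-2)/4}.
\end{equation}
This was shown up to a logarithmic factor by \citet{WEM}, among others. The factor was removed by \citet{Li} for bounded $\ell$, and by \citet{KX} for $\ell\le d^{c}$ with some $c>0$. Low degree lower bounds suggest that \eqref{eq:gauss} is optimal \citep{KWB}.

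Less is known when the noise has only $\alpha$ moments. \citet{DHS} used self-avoiding walks to reach a prescribed correlation with the spike under finite variance. Their tensor results are stated for a random spike of order three, with extensions indicated to higher orders and fixed spikes, and give \eqref{eq:gauss} for $\ell$ up to about $\sqrt d$. \citet{AY} obtained the optimal rate in polynomial time in two situations. One is $\alpha>4$ and $\lambda\gtrsim d^{p/4}$. The other is $\alpha\ge2$ and
\begin{equation}\label{eq:AY}
\lambda\gtrsim d^{p/4}(\log d)^{1/4},\qquad \max_k\|u_k\|_\infty\lesssim1/\log d .
\end{equation}
They also analyzed tensor SVD through the spectral norm of $\sE$. That norm is now well understood. For identically distributed entries it is comparable in expectation to the length of the longest fiber \citep{LP,LL}, and the critical number of moments for it to be of order $\sqrt d$ is $2p$ \citep{SS}, rather than the $4(p-1)$ stated by \citet{AY}. The norm, however, is at least the largest entry, which can be of order $d^{p/\alpha}$. These results therefore leave open what other estimators can do with weaker signals.

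We answer this question for all $p\ge2$, all $\alpha\ge2$, and all fixed bounds $\|u_k\|_\infty\le\mu_k$. The choice $\mu_k=1$, which places no restriction on $u_k$, is allowed. Put
\begin{equation}\label{eq:gamma}
s_k=\lceil\mu_k^{-2}\rceil,\qquad
\gamma=\frac{s_1+\cdots+s_p}{s_1\cdots s_p},\qquad
\lambda_\ell=\max\big\{d^{p/4}\ell^{-(p-2)/4},\;d^{\gamma/\alpha}\big\}.
\end{equation}
We show that the rate $\sqrt d/\lambda$ is attained in time $d^{O(\ell)}$ when $\lambda\gtrsim\lambda_\ell$, for every $1\le\ell\le d$. Conversely, no estimator is correlated with the truth when $\lambda\ll\lambda_d=\max\{d^{1/2},d^{\gamma/\alpha}\}$. If every $\mu_k<1$, then $\gamma\le1$ and heavy tails cost only a constant factor at every level of computation. For instance, with finite variance and $\max_k\|u_k\|_\infty\le0.99$, the optimal rate is attained when $\lambda\gtrsim d^{1/2}$, and in polynomial time when $\lambda\gtrsim d^{p/4}$.

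Our initial estimates are controlled through multi-affine polynomials in the data, whose variance involves only two moments of the noise. This principle, and the use of hypergraphs in which each vertex has degree two, come from \citet{DHS}; see also \citet{Li}. Asymmetric eigenvector methods were studied by \citet{CCF} and \citet{BCLL}. We analyze ours through the characteristic polynomial, following \citet{BCG} and \citet{Han}. Our use of complex analysis to bound a permanent from below is in the spirit of \citet{EM}. Sample splitting before a final power step appears in \citet{AY}.

Section 2 states the upper and lower bounds. Section 3 develops the initial estimates, and Section 4 builds the estimator from them. Section 5 has concluding remarks, and the proofs are collected in Section 6.

\section{Signal Strength and Coherence}
Fix $p\ge2$ and $\mu=(\mu_1,\dots,\mu_p)\in(0,1]^p$. Throughout, the entries $E_i$ of $\sE$ are independent, but need not be identically distributed, and
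\begin{equation}\label{eq:ass}
\EE E_i=0,\qquad \EE|E_i|^\alpha\le1\ \text{ for some }\alpha\ge2,\qquad \|u_k\|_\infty\le\mu_k .
\end{equation}
Running time counts arithmetic operations and eigenvector computations for matrices of size at most $d$. The constant in the exponent of $d^{O(\ell)}$ depends only on $p$ and $\mu$. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\begin{theorem}\label{th:upper}
For every integer $1\le\ell\le d$ there is a randomized estimator $(\hat\sT,\hat u_1,\dots,\hat u_p)$, computable in time $d^{O(\ell)}$ without knowledge of $\lambda$, $\alpha$ or the noise distribution, with the following property. For every $\eta>0$ there is a constant $C_\eta$, depending only on $p$, $\mu$ and $\eta$, such that if \eqref{eq:ass} holds and $\lambda\ge C_\eta\lambda_\ell$, then with probability at least $1-\eta$,
\[
\|\hat\sT-\sT\|_\HS\le C_\eta\sqrt d,\qquad
\max_{1\le k\le p}\sin\angle(\hat u_k,u_k)\le C_\eta\frac{\sqrt d}{\lambda}.
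\]
\end{theorem}

Neither the rate nor the requirement at $\ell=d$ can be improved.

\begin{theorem}\label{th:lower}
Fix $\alpha\ge2$ and $\eta>0$. There is $c>0$ such that the following hold for all large $d$.
\begin{enumerate}
\item[(a)] If $\lambda\le c\max\{d^{1/2},d^{\gamma/\alpha}\}$, there are a symmetric law for iid noise and a prior on $(u_1,\dots,u_p)$, both obeying \eqref{eq:ass}, under which $\EE\langle\hat u_k,u_k\rangle^2\le\eta$ for every $k$ and every unit vector estimator $\hat u_k$.
\item[(b)] For every $\lambda$ and every estimator, there is a model with Gaussian noise obeying \eqref{eq:ass} under which $\sin\angle(\hat u_1,u_1)\ge c\min\{1,\sqrt d/\lambda\}$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

The exponent $\gamma$ has a simple meaning. Call a product $S_1\times\cdots\times S_p$ with $|S_k|=s_k$ a \emph{box}. The sparsest admissible signal fills one box with entries of order $\lambda$. The noise can fill about $d^{\sum s_k}\lambda^{-\alpha\prod s_k}$ boxes in the same way, and this number is of order one at $\lambda=d^{\gamma/\alpha}$. The theorems say that such imitations are the only obstacle that heavy tails create. Table \ref{tab} lists the consequences.

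\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\hline
Modes with $\mu_k<1$ & $\gamma$ & Any estimator & Polynomial time\\ \hline
none & $p$ & $d^{1/2}\vee d^{p/\alpha}$ & $d^{p/4}\vee d^{p/\alpha}$\\
mode $k$ only & $1+(p-1)/s_k$ & $d^{1/2}\vee d^{\gamma/\alpha}$ & $d^{p/4}\vee d^{\gamma/\alpha}$\\
at least two & $\le(p+2)/4$ & $d^{1/2}\vee d^{\gamma/\alpha}$ & $d^{p/4}$\\
all & $\le1$ & $d^{1/2}$ & $d^{p/4}$\\ \hline
\end{tabular}
\caption{Signal strength, up to constants, for rate optimal estimation. The third column is necessary and sufficient. The fourth is sufficient.}\label{tab}
\end{table}

The third row removes the logarithm from the first condition of \eqref{eq:AY}, and reduces the second to the requirement that two of the vectors stay away from the coordinate axes. When $p\ge3$, a larger constant $\ell$ then handles any fixed multiple of $d^{p/4}$ in polynomial time. The first row shows that some such requirement is needed when $\alpha<4$. It also shows that, over unrestricted singular vectors, there is no computational gap when $\alpha\le4$.

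\section{Initialization with Two Moments}
\subsection{An Asymmetric Spectral Method}
The leading singular vectors of a heavy tailed matrix are attracted by its large entries. We use instead an eigenvector of a product of four independent blocks.

\begin{proposition}\label{pr:spec}
Let $Y_1,\dots,Y_4$ be matrices with at most $d$ rows, whose entries are jointly independent with variance at most one. Suppose that their means are $\sigma_1vw_1^\top$, $\sigma_2v'w_2^\top$, $\sigma_3v'w_3^\top$ and $\sigma_4vw_4^\top$, where $\sigma_i>0$ and all the vectors have unit length. Let $H\ne0$ be a nonrandom matrix with
\begin{equation}\label{eq:kernel}
d\big(\sigma_1^2\|H^\top w_1\|^2+\sigma_2^2\|Hw_2\|^2+\|H\|_\HS^2\big)\le\zeta^2(\sigma_1\sigma_2\,w_1^\top Hw_2)^2,
\end{equation}
and let $H'\neq0$ satisfy the same condition with indices $3,4$ in place of $1,2$. Then, with probability at least $1-C\zeta^2$ for an absolute constant $C$, the matrix
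\[
P=Y_1HY_2^\top Y_3H'Y_4^\top
\]
has a unique eigenvalue of largest modulus, which is real and simple, and its unit eigenvector $\hat v$ satisfies $|\langle\hat v,v\rangle|\ge1/2$.
\end{proposition}

For a matrix $Y$, two disjoint row sets $A,A'$ and two disjoint column sets $B,B'$, we call the leading eigenvector of $Y_{AB}Y_{A'B}^\top Y_{A'B'}Y_{AB'}^\top$, padded with zeros, the \emph{four block estimate}. It corresponds to $H=\Id$ and $H'=\Id$. For a matricization of $\sX$, this choice works when $\lambda\gg d^{p/4}$.

\subsection{Trading Time for Signal Strength}
To go below $d^{p/4}$, we cut the tensor into blocks and average products of blocks over perfect matchings. For $\ell$ up to about $d^{p/(p+2)}$, this yields a better matrix $H$ for Proposition \ref{pr:spec}. For larger $\ell$, it yields estimates of many pieces of a singular vector at once. The method applies to vectors that are spread out, as measured by
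\[
\Phi_h(v)=\sum_i\min\{v_i^2,1/h\}.
\]

\begin{proposition}\label{pr:list}
Fix $q\ge2$ and $\theta\in(0,1]$, and put $D=\lceil96/\theta\rceil$. Let $\sY=\lambda v_1\otimes\cdots\otimes v_q+\sW$ have dimensions at most $d$, where $\sW$ has independent centered entries of variance at most one, $\|v_k\|\le1$ and $\Phi_{D\ell}(v_k)\ge\theta$ for all $k$. In time $d^{O(\ell)}$ one can compute from $\sY$ a list of at most $(ed/\ell)^{O(\ell)}$ unit vectors that contains some $x$ with $|\langle x,v_1\rangle|\ge c$, except on an event whose probability tends to zero, uniformly, as
\[
\eps:=\sqrt\ell\,(d/\ell)^{q/4}/\lambda\to0 .
\]
The constant $c>0$ and the implied constants depend only on $q$ and $\theta$.
\end{proposition}

\section{Rate Optimal Estimation for All $\alpha\ge2$}
\subsection{Refinement from a Warm Start}
Fix a mode $a$. A \emph{probe} is a tensor $x=\bigotimes_{j\ne a}x_j$ with unit factors. We write $\sY\cdot x$ for the vector obtained by contracting $\sY$ with $x$.

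Given a probe, put $y=\sY\cdot x$. For $k\ne a$, let $M_i$ be the vector obtained by fixing the index $i$ in mode $k$ and contracting each mode $j\ne a,k$ with $x_j$, so that $y=\sum_ix_{k,i}M_i$. Define
\[
y^{(i)}=\begin{cases}y-x_{k,i}M_i&\text{if }\|x_{k,i}M_i\|\le\|y\|/2,\\ y&\text{otherwise,}\end{cases}
\qquad z_{k,i}=\frac{\langle M_i,y^{(i)}\rangle}{\|y^{(i)}\|}.
\]
Let ${\sf Refine}(\sY,x)$ be the rank-one tensor with factor $y$ in mode $a$ and factor $z_k/\langle z_k,x_k\rangle$ in each mode $k\ne a$. Undefined ratios are set to zero.

\begin{proposition}\label{pr:refine}
Let $\sY=\sigma v_1\otimes\cdots\otimes v_p+\sW$ have dimensions at most $d$, with unit vectors $v_k$ and with $\sW$ as in Proposition \ref{pr:list}. Let $x$ be a nonrandom probe with $\prod_{j\ne a}|\langle x_j,v_j\rangle|\ge\rho>0$. There is $C=C(p,\rho)$ such that if $t\ge1$ and $\sigma\ge Ct\sqrt d$, then
\[
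\PP\big\{\|{\sf Refine}(\sY,x)-\EE\sY\|_\HS\le Ct\sqrt d\big\}\ge1-3p/t^2 .
\]
\end{proposition}

No incoherence is needed here. It remains to find a probe that is correlated with the signal and independent of the data to which it is applied.

\subsection{Screening and Sample Splitting}\label{sec:est}
Let $\|v\|_{[g]}$ be the Euclidean norm of $v$ after its $g$ largest coordinates in absolute value are deleted. By \eqref{eq:ass},
\begin{equation}\label{eq:delta}
\|u_k\|_{[s_k-1]}^2\ge\delta:=\min_j\{1-(s_j-1)\mu_j^2\}>0 .
\end{equation}
Put $\cZ_h=\{z\in\mathbb Z^d:0<\|z\|_1\le2h\}$. For $h\le d$ we have $|\cZ_h|\le\binom{2d+2h}{2h}\le(ed/h)^{4h}$. Let $D$ be the constant of Proposition \ref{pr:list} for $\theta=\delta/12$.

We form $p+1$ estimates of $\sT$, each with a \emph{merit}. We let $\hat\sT$ be the one of largest merit, and $\hat u_k$ the leading left singular vector of its $k$th matricization.

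\medskip\noindent\textbf{The box estimate.} Find a box maximizing the minimum of $|X_i|$ over its entries. This minimum is the merit. Choose an index $(i_1,\dots,i_p)$ in the box and return ${\sf Refine}(\sX,e_{i_2}\otimes\cdots\otimes e_{i_p})$.

\medskip\noindent\textbf{The estimate with pivot $a$}, for $1\le a\le p$. Assign the indices of mode $a$ independently and uniformly to three folds. Write $\sX_Q$ for the restriction of $\sX$ to a fold $Q$. A \emph{candidate} is a tuple $(x^{(1)},\dots,x^{(m)})$ of probes with disjoint supports, together with a level $g$. For each of the three cyclic orderings $(Q,Q',Q'')$ of the folds, form the following candidates.
\begin{enumerate}
\item[F1.] All $m_0$-tuples of distinct probes whose factors are coordinate vectors. Here $m_0=1$ if $s_j=1$ for all $j\ne a$, and $m_0=2$ otherwise. The level is a constant $g_0=g_0(p,\mu)$, fixed in Section \ref{sec:pfupper}.
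\item[F2.] (Only if $p\ge3$.) For each $h\le\min\{D_2\ell,d\}$, choose $z_j\in\cZ_h$ for all $j\ne a$, choose a mode $b\ne a$, and cut the support of $z_b$ into $m_1=\lceil200p/\delta\rceil$ nonempty consecutive pieces. After normalization this gives $m_1$ probes. The level is $\lfloor\delta h/24\rfloor$.
\item[F3.] (Only if $p\ge3$ and $D_2\ell<d$.) All single probes in which each $x_j$ is either a normalized element of $\cZ_{D\ell}$, or a member of a list for mode $j$ from Proposition \ref{pr:list}. The lists are computed from $\sX_Q$, after contracting any set of modes other than $a,j$ with any normalized elements of $\cZ_{D\ell}$. There are at most $(ed/\ell)^{D_1\ell}$ such probes for an integer $D_1=D_1(p,\mu)$. The level is $4D_1\ell$.
\end{enumerate}
Here $D_2=\max\{D,\lceil96D_1/\delta\rceil\}$. The \emph{score} of a candidate is
\[
\Big\|\min_{l\le m}|\sX_{Q'}\cdot x^{(l)}|\Big\|_{[g]},
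\]
where the absolute value and the minimum are taken coordinatewise. Retain the probes of a candidate of largest score. If $p=2$, retain also the four block estimate whose row sets are two folds of the mode $b\ne a$ and whose column sets are $Q,Q'$. Among the retained probes, choose the $x$ maximizing $\|\sX_{Q''}\cdot x\|$, and estimate $\sT_{Q''}$ by ${\sf Refine}(\sX_{Q''},x)$. The three orderings together estimate all of $\sT$. The merit is the smallest of the three values of $\|\sX_{Q''}\cdot x\|$.

\medskip
There are $d^{O(\ell)}$ boxes and candidates, so the running time is $d^{O(\ell)}$.

\section{Concluding Remarks}
We have determined the order of the signal strength needed to estimate a rank-one tensor under any moment condition $\alpha\ge2$ and any fixed coherence bounds. Above that level, the Gaussian rate and the Gaussian tradeoff \eqref{eq:gauss} both remain available.

We do not prove that the first term of $\lambda_\ell$ is necessary for $\ell\ll d$. Our model includes Gaussian noise, for which this is open. We have not optimized constants. For matrices with $\|u_k\|_\infty\le d^{-c}$, \citet{DHS} reach the sharp constant for weak recovery, which our result does not. Our constants also depend on $\eta$ and on the $\delta$ of \eqref{eq:delta}, so we give no explicit tail bound and do not describe the transition as $\mu_k\uparrow1$ with $d$. Finally, the estimator is designed to settle the thresholds and is much less practical than that of \citet{AY}.

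\section{Proofs}
Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $d$, $\ell$, $\lambda$ or the noise distribution.

\subsection{Bounds for the Spectral Method}
\begin{proof}[Proof of Proposition \ref{pr:spec}]
We may assume $\zeta\le1/4$. Put $G=Y_1HY_2^\top$ and $G'=Y_3H'Y_4^\top$, and rescale $H,H'$ so that $\EE G=vv'^\top$ and $\EE G'=v'v^\top$. Write
\[
\chi(z)=\det(\Id-zP)=\sum_k(-z)^kc_k,\qquad y(z)=\adj(\Id-zP)v=\sum_kz^ky_k .
\]
Each entry of each $Y_i$ enters $P$ through a rank-one term, so every minor of $\Id-zP$ is affine in that entry. Thus $\chi$ and $y$ are multi-affine in the entries, and $\EE\chi(z)=1-z$, $\EE y(z)=v$. We claim that
\begin{equation}\label{eq:coef}
\Var c_k+\EE\|y_k\|^2\le Ck^4\zeta^{2k},\qquad k\ge1 .
\end{equation}
For fixed means, the variance of a multi-affine function of independent variables is determined by their variances and increases with them. We may therefore assume that the noise is standard Gaussian. By rotation, we may then assume $v=e_1$ and $v'=e_1$.

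Put $t=\zeta^2/d$, and let $m_j$ be the $j$th column of $HY_2^\top$. The $m_j$ are independent. By \eqref{eq:kernel}, $\EE\|m_j\|^2\le t$ and $\Var G_{ij}\le t$ for all $i,j$. Let $G[I,J]$ be a $k\times k$ submatrix, and put $\iota=1\{1\in I\}$, $\iota'=1\{1\in J\}$. Expansion along the row $i=\min I$ gives $\det G[I,J]^2\le k\sum_{j\in J}G_{ij}^2\Delta_j^2$, where $\Delta_j$ is the complementary minor. The other rows of $Y_1$ indexed by $I$ are standard Gaussian. So, given $Y_2$ and row $i$ of $Y_1$, the mean of $\Delta_j^2$ is $(k-1)!$ times the Gram determinant of $(m_l)_{l\in J\setminus\{j\}}$. By Hadamard's inequality this determinant is at most $\prod_{l\in J\setminus\{j\}}\|m_l\|^2$, which is independent of $G_{ij}$. Hence
\begin{equation}\label{eq:minor}
\EE\det G[I,J]^2\le2k\,k!\,t^{k-\iota\iota'},
\end{equation}
and the same holds for $G'$.

By the Cauchy--Binet formula, $c_k=\sum_{|I|=|J|=k}\det G[I,J]\det G'[J,I]$. The terms are orthogonal. Indeed, two distinct pairs $(I,J)$ differ at some index other than $1$, and changing the sign of that row of $Y_1$ or $Y_2$ preserves the law and changes the sign of exactly one of the two terms. There are at most $k^2d^{2k-\iota-\iota'}/k!^2$ pairs of type $(\iota,\iota')$. By \eqref{eq:minor}, they contribute at most $4k^4\zeta^{4(k-\iota\iota')}$ to $\EE c_k^2$. This gives \eqref{eq:coef} for $c_k$ when $k\ge2$. When $k=1$, we also use $\Var(G_{11}G'_{11})\le3t$.

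The first coordinate of $y_k$ is, up to sign, the part of the same sum with $1\notin I$. Its second moment is at most $8k^4\zeta^{4k}$. The $j$th coordinate, $j\ne1$, is
\[
\sum_{S,J}\pm\det G[S\cup\{j\},J]\,\det G'[J,S\cup\{1\}],
\]
where $|J|=k$, $|S|=k-1$ and $1,j\notin S$. These terms are again orthogonal, and there are at most $d^k/(k-1)!$ pairs $(j,S)$. By \eqref{eq:minor}, the second moments of these coordinates sum to at most $4k^4(\zeta^{4k}+\zeta^{4k-2})$. This proves \eqref{eq:coef}.

It follows that $\sup_{|z|\le2}\{|\chi(z)-1+z|+\|y(z)-v\|\}$ has $L^2$ norm at most $C\zeta$. It is therefore at most $1/2$ with probability at least $1-C\zeta^2$. On this event, Rouch\'e's theorem shows that $\chi$ has exactly one zero $z_0$ in $|z|\le2$, which must be simple and real. So $1/z_0$ is the leading eigenvalue of $P$. Since $(\Id-z_0P)y(z_0)=\chi(z_0)v=0$, the vector $y(z_0)$ is its eigenvector, and $\|y(z_0)-v\|\le1/2$.
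\end{proof}

\subsection{Bounds for Averages over Matchings}
\begin{lemma}\label{le:int}
Let $v$ have at most $d$ coordinates. If $\Phi_h(v)\ge\theta$ and $h\ge4N/\theta$, there are $N$ disjoint intervals $I$ of indices with $|I|\le d/N$ and $\Phi_h(v_I)\ge\theta/(4N)$.
\end{lemma}
\begin{proof}
Scan from left to right, closing an interval as soon as its $\Phi_h$ reaches $\theta/(4N)$. Each closed interval has $\Phi_h\le\theta/(2N)$, so at least $2N$ intervals are closed. Keep the $N$ shortest.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:list}]
Assume that $\eps$ is small, and put
\[
L=2\ell,\qquad n=d/\ell,\qquad \nu=Ln^{-q/2},\qquad\text{so that}\quad L^2/\lambda^2=2\eps^2\nu .
\]
The procedures below use a system of $O(\ell)$ disjoint intervals in each mode, whose roles are assigned in a fixed order from left to right. A system is determined by its endpoints, so there are $(ed/\ell)^{O(\ell)}$ of them. We run the procedure for all of them, and it suffices to exhibit one nonrandom system that works.

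For an interval $I$ in mode $k$, let $v_I$ be the restriction of $v_k$ and put $w_I=v_I/\|v_I\|$. By Lemma \ref{le:int}, each mode has three disjoint intervals with $\Phi_{D\ell}\ge\theta/12$. By the same lemma, each of these contains, for any $N\le L$, a family of $N$ disjoint intervals with
\[
|I|\le d/N,\qquad \|v_I\|^2\ge c/N .
\]
We say that such intervals have \emph{scale} $N$. If $q=2$, use the four block estimate with two intervals of scale one in each mode. Then \eqref{eq:kernel} holds with $\zeta^2=O(\eps^2)$, and we are done. From now on let $q\ge3$.

\medskip\noindent\textbf{Construction.} A \emph{label} is a pair $(k,i)\in[q]\times[L]$. A set $O$ of labels, chosen later, is called open, and the other labels are closed. To each label attach two intervals $I_{k,i}$ and $I'_{k,i}$ in mode $k$. For a closed label they coincide and have scale $L$. Apart from this, all the intervals in a mode are disjoint.

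A tuple $\mathbf i\in[L]^q$ covers the labels $(k,i_k)$. A \emph{matching} is a set of tuples covering each label at most once, and it is perfect if it has $L$ tuples. Let $\sY_{\mathbf i}$ be the block of $\sY$ on $I_{1,i_1}\times\cdots\times I_{q,i_q}$. Define
\[
V=\EE_M\bigotimes_{\mathbf i\in M}\sY_{\mathbf i}\ \in\ \bigotimes_{k,i}\RR^{I_{k,i}},
\]
where $M$ is uniform over the perfect matchings in which every tuple has $i_1+i_2$ even. Define $V'$ in the same way from the intervals $I'_{k,i}$, with $i_1+i_2$ odd. Then $V$ and $V'$ use disjoint sets of entries and are independent. Let $T$ be the contraction of $V$ with $V'$ over all closed labels. It is a tensor with one mode for each open interval. As a function of $\sY$, it is multi-affine and homogeneous of degree $2L$, and it has $d^{O(\ell)}$ monomials. Its mean is $\kappa w$, where $w=\bigotimes_{I\text{ open}}w_I$ and $\kappa>0$.

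\medskip\noindent\textbf{Second moments.} In this step we allow noise variances up to $16$. For a matching $F$ of size $f$, let $\pi_F=\PP(F\subset M)$. Since $N!/(N-f)!\ge(N/e)^f$, we have $\pi_F\le(2e/L)^{(q-1)f}$. Splitting each block into signal and noise gives
\[
V=\sum_F\pi_F\,\lambda^{L-|F|}\bigotimes_{\mathbf i\in F}\sW_{\mathbf i}\otimes\bigotimes_{I\text{ not covered by }F}v_I ,
\]
and the terms are uncorrelated. Thus $\EE VV^\top/\|\EE V\|^2$ is at most, in the semidefinite order,
\[
\sum_F\pi_F^2(16/\lambda^2)^{|F|}\bigotimes_{I\text{ covered}}\|v_I\|^{-2}\Id\ \otimes\bigotimes_{I\text{ not covered}}w_Iw_I^\top .
\]
For an interval of scale $N$ we have $\|v_I\|^{-2}\Id\preceq CL\,R_I$, where $R_I=(N/L)\Id$ has norm at most $1$ and trace at most $n$. There are $\binom Lf^q$ sets of labels with $f$ labels in each mode, and each is the covered set of $f!^{q-1}$ matchings. Moreover,
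\[
\binom Lf^qf!^{q-1}(2e/L)^{2(q-1)f}(16/\lambda^2)^f(CL)^{qf}\le\frac{(C\eps^2\nu)^f}{f!}.
\]
The same applies to $V'$. On contraction, a closed label contributes a factor of at most $n$ if it is covered on both sides, and at most $1$ otherwise. Therefore
\begin{equation}\label{eq:TT}
\EE TT^\top\preceq\kappa^2\sum_{f,f'=0}^L\frac{(C\eps^2\nu)^{f+f'}}{f!\,f'!}\,
\EE_{U,U'}\Big[n^{|(U\cap U')\setminus O|}\bigotimes_{I\text{ covered}}R_I\otimes\bigotimes_{I\text{ not covered}}w_Iw_I^\top\Big].
\end{equation}
Here $U$ and $U'$ are independent uniform sets with $f$ and $f'$ labels in each mode. The products run over open intervals, with $U$ covering the $I_{k,i}$ and $U'$ covering the $I'_{k,i}$.

Let $U_k$ be the part of $U$ in mode $k$, and put $\phi(j)=(1+nj/L)^j$, an increasing function. For a fixed set $S$ of at most $g$ labels of that mode,
\begin{equation}\label{eq:overlap}
\EE n^{|U_k\cap S|}\le\sum_{J\subset S}n^{|J|}\PP(J\subset U_k)\le\sum_{j\le f\wedge g}\binom gj\binom fj\Big(\frac{nj}L\Big)^j\le2^{f+g}\phi(f\wedge g).
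\end{equation}
We have $\phi(f\wedge f')^q\le\phi(f)^{q/2}\phi(f')^{q/2}$ and $\nu(nf/L)^{q/2}\le f$. So, after enlarging $C$,
\begin{equation}\label{eq:psi}
\frac{(C\eps^2\nu)^{f+f'}}{f!\,f'!}\,\EE n^{|U\cap U'|}\le\psi_f\psi_{f'},\qquad
\psi_f:=\frac{\{C\eps^2(\nu+f)\}^f}{f!}.
\end{equation}
Using $(\nu+f)^f\le(2\nu)^f+(2f)^f$ and $f^f\le e^ff!$, we get
\begin{equation}\label{eq:sum}
\sum_f\psi_f\le e^{C\eps^2(1+\nu)},\qquad \sum_f\eps^{-f}\psi_f\le e^{C\eps(1+\nu)} .
\end{equation}
In particular,
\begin{equation}\label{eq:var}
\Var\langle T,w\rangle\le\kappa^2\big(e^{C\eps^2(1+\nu)}-1\big).
\end{equation}

\medskip\noindent\textbf{The case $\nu\le1$.} Take $O=\{(k,1):k\ge2\}$, with open intervals of scale one. Reserve two further intervals $A,A'$ of scale one in mode $1$. View $T$ as a matrix $H$ with rows indexed by $B=\prod_{k\ge2}I_{k,1}$ and columns by $B'=\prod_{k\ge2}I'_{k,1}$, and write $\EE H=\kappa\,w_Bw_{B'}^\top$. We claim that
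\begin{equation}\label{eq:Hmom}
\EE\|H\|_\HS^2\le C\kappa^2n^{q-1},\qquad \EE\|Hw_{B'}\|^2+\EE\|H^\top w_B\|^2\le C\kappa^2n^{q/2-1}.
\end{equation}
For the first bound, take the trace in \eqref{eq:TT}. The exponent of $n$ is at most $|(U\cap U')\setminus O|+|U\cap O|+|U'\cap O|\le|U\cap U'|+q-1$, and \eqref{eq:psi} and \eqref{eq:sum} apply. For $\|Hw_{B'}\|^2$, the exponent is at most $|U\cap(U'\cup O)|$. By \eqref{eq:overlap}, the factor $\phi(f\wedge f')^q$ is then replaced by a constant times $\phi(f\wedge f')\phi(f\wedge(f'+1))^{q-1}$. This changes nothing if $f\le f'$. If $f>f'$, then $\phi(f'+1)/\phi(f')\le e(1+n)$ gives
\[
\phi(f')\phi(f'+1)^{q-1}\le\{e(1+n)\}^{q/2-1}\phi(f')^{q/2}\phi(f)^{q/2}.
\]
The term $\|H^\top w_B\|^2$ is symmetric, and \eqref{eq:Hmom} follows.

By \eqref{eq:var} and Markov's inequality, with probability $1-O(\eps)$ we have $w_B^\top Hw_{B'}\ge\kappa/2$, and the quantities in \eqref{eq:Hmom} are at most $\eps^{-1}$ times their stated bounds. The blocks of $\sY$ on $A\times B$, $A'\times B'$, $A'\times B$ and $A\times B'$ are independent of $H$ and have singular values of order $\lambda$ in the mean. Apply Proposition \ref{pr:spec} to them, in this order, with $H'=H$. Condition \eqref{eq:kernel} holds with
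\[
\zeta^2\le\frac C\eps\Big(\frac{dn^{q/2-1}}{\lambda^2}+\frac{dn^{q-1}}{\lambda^4}\Big)\le C\eps .
\]
The eigenvector has correlation at least $1/2$ with $w_A$, and hence at least $c$ with $v_1$.

\medskip\noindent\textbf{The case $\nu>1$.} Now \eqref{eq:var} no longer shows that $\langle T,w\rangle$ is concentrated. Put $r=\lfloor L/n\rfloor\ge1$. Since $q\ge3$, we have $\nu\sqrt n\le2r$. Take $O=\{(1,i):i\le r\}$, with $2r$ open intervals of scale $r$. Compute
\[
\Sigma=\sum_S\partial_ST(\sY)\,\partial_ST(\sY)^\top=\EE_{\mathscr G}\,T(\sY+\mathscr G)T(\sY+\mathscr G)^\top .
\]
Here $S$ runs over sets of at most $2L$ entries, $\partial_S$ is the mixed partial derivative, and $\mathscr G$ is an independent standard Gaussian tensor. The tensor space splits orthogonally according to which of the $2r$ factors are perpendicular to $w_I$. Let $\Pi$ be the projection on the part where at least $r/4$ factors are perpendicular. We bound $\tr(\Pi\Sigma)$ from above and $\tr\Sigma$ from below.

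Apply \eqref{eq:TT} with noise $\sW+\mathscr G$. The terms with $f+f'<r/4$ cover fewer than $r/4$ open intervals and are annihilated by $\Pi$. We bound the others by their traces. For disjoint $J,J'$ we have $\PP(J\cup J'\subset U_1)\le\PP(J\subset U_1)(f/L)^{|J'|}$. Expanding over subsets as in \eqref{eq:overlap}, we obtain
\[
\EE n^{|(U_1\cap U_1')\setminus O|+|U_1\cap O|+|U_1'\cap O|}\le(1+nf/L)^r(1+nf'/L)^r\,2^{f+f'}\phi(f\wedge f').
\]
The first two factors are together at most $e^{f+f'}$, because $nr\le L$. So the trace of the $(f,f')$ term is at most $\kappa^2\psi_f\psi_{f'}$, with a larger $C$. By \eqref{eq:sum},
\[
\EE\tr(\Pi\Sigma)\le\kappa^2\sum_{f+f'\ge r/4}\psi_f\psi_{f'}\le\kappa^2\eps^{r/4}e^{C\eps(1+\nu)}\le\kappa^2\eps^{r/4}e^r .
\]
Thus, with probability at least $1-e\,\eps^{1/8}$,
\begin{equation}\label{eq:bad}
\tr(\Pi\Sigma)\le\kappa^2\eps^{r/8}.
\end{equation}

For the lower bound, put $\sY_0=\EE\sY$ and consider the polynomial
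\[
\varphi(z)=\kappa^{-1}\langle T(\sY_0+z\sW),w\rangle=1+\sum_{j\ge1}\varphi_jz^j .
\]
Its coefficients are centered and uncorrelated. By the Cauchy--Schwarz inequality and \eqref{eq:var} for the noise $4\sW$,
\[
\EE\sup_{|z|\le3}|\varphi(z)-1|^2\le2\,\EE\sum_{j\ge1}16^j\varphi_j^2\le2(e^{C\eps^2\nu}-1)\le C\eps\,(e^{\sqrt\eps\nu}-1)^2 .
\]
The last step uses convexity and $\nu>1$. So $\sup_{|z|\le3}|\varphi(z)|\le e^{\sqrt\eps\nu}$ with probability $1-O(\eps)$. Put $r_0=\sqrt r/\lambda$. This is of order $\eps n^{-1/2-q/4}$, so $r_0\le1/2$. Apply Hadamard's three circles theorem with center $1$ and radii $r_0,1,2$. Since $\varphi(0)=1$, there is a complex $z$ with $|z-1|=r_0$ and
\[
\log|\varphi(z)|\ge-\sqrt\eps\,\nu\log_2(1/r_0)\ge-C\nu\sqrt n\ge-Cr .
\]
Put $\Delta=(z^{-1}-1)\sY_0$, so that $\|\Delta\|_\HS\le2\sqrt r$. We also have $Lr_0=\eps\sqrt{2\nu r}\le Cr$. By homogeneity,
\[
|\langle T(\sY+\Delta),w\rangle|=\kappa|z|^{-2L}|\varphi(z)|\ge\kappa e^{-Cr}.
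\]
On the other hand, $T(\sY+\Delta)=\sum_S\partial_ST(\sY)\prod_{i\in S}\Delta_i$. The Cauchy--Schwarz inequality gives
\[
|\langle T(\sY+\Delta),w\rangle|^2\le w^\top\Sigma w\,\prod_i(1+|\Delta_i|^2)\le e^{4r}\tr\Sigma .
\]
Hence $\tr\Sigma\ge\kappa^2e^{-Cr}$. With \eqref{eq:bad}, this gives $\tr(\Pi\Sigma)\le\tr\Sigma/8$ for small $\eps$.

For each open $I$, let $\Sigma_I$ be the partial trace of $\Sigma/\tr\Sigma$ over the other factors, and let $x_I$ be its leading unit eigenvector. Counting perpendicular factors,
\[
\sum_I(1-w_I^\top\Sigma_Iw_I)\le r/4+2r/8=r/2 .
\]
So at least $r/2$ intervals have $w_I^\top\Sigma_Iw_I\ge2/3$. For these, the second eigenvalue of $\Sigma_I$ is at most $1/3$, whence $\langle x_I,w_I\rangle^2\ge1/3$. Add to the list all $4^r$ vectors $(2r)^{-1/2}\sum_I\pm x_I$. Since $\|v_I\|^2\ge c/r$, one of them has inner product at least $c$ with $v_1$.
\end{proof}

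\subsection{Bounds for the Refinement}
\begin{proof}[Proof of Proposition \ref{pr:refine}]
Changing signs, assume $\langle x_j,v_j\rangle>0$ for $j\ne a$. Fix $k\ne a$. Then $M_i=\sigma_kv_{k,i}v_a+W_i$, where $\sigma_k=\sigma\prod_{j\ne a,k}\langle x_j,v_j\rangle\in[\rho\sigma,\sigma]$ and the $W_i$ are independent vectors with independent centered entries of variance at most one. Also $y=\sigma'v_a+\xi$, where $\sigma'=\sigma_k\langle x_k,v_k\rangle\ge\rho\sigma$ and $\xi=\sum_ix_{k,i}W_i$. The vector $\tilde y_i=y-x_{k,i}M_i$ is independent of $W_i$. Therefore each of
\[
\|\xi\|^2,\qquad\sum_ix_{k,i}^2\|W_i\|^2,\qquad\sum_i\big\langle W_i,\tilde y_i/\|\tilde y_i\|\big\rangle^2
\]
has mean at most $d$. With probability at least $1-3p/t^2$, all three are at most $t^2d$ for every $k$. We work on this event.

The part of $y^{(i)}$ perpendicular to $v_a$ has norm at most $2t\sqrt d$, and $\langle y^{(i)},v_a\rangle\ge\langle y,v_a\rangle-\|y\|/2\ge\rho\sigma/4$. So $y^{(i)}/\|y^{(i)}\|$ is within $Ct\sqrt d/\sigma$ of $v_a$ for every $i$. Let $J$ be the set of $i$ for which the second case in the definition of $y^{(i)}$ applies. For $i\in J$,
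\[
\rho\sigma/4\le\|y\|/2<\|x_{k,i}M_i\|\le|x_{k,i}|\sigma+t\sqrt d ,
\]
so $|x_{k,i}|\ge\rho/8$. Hence $\sum_{i\in J}\|W_i\|^2\le64t^2d/\rho^2$. Combining these bounds gives $\|z_k-\sigma_kv_k\|\le Ct\sqrt d$. It follows that $z_k/\langle z_k,x_k\rangle$ is within $Ct\sqrt d/\sigma$ of $v_k/\langle v_k,x_k\rangle$. Since $y$ is within $t\sqrt d$ of $\sigma v_a\prod_{k\ne a}\langle v_k,x_k\rangle$, the result follows by multiplying the factors.
\end{proof}

\subsection{Upper Bound}\label{sec:pfupper}
\begin{lemma}\label{le:trim}
Let $Z$ have at most $d$ independent nonnegative coordinates with $\PP(Z_i>t)\le t^{-\beta}$ for $t\ge1$. For $0<\omega<1/2$ and $\tau\ge1$,
\[
\PP\big(\|Z\|_{[g]}>C_\omega\tau\sqrt d\big)\le\sum_{g<j\le d}\big\{(ed/j)^{1-\beta\omega}\tau^{-\beta}\big\}^j .
\]
\end{lemma}
\begin{proof}
Put $t_j=\tau(ed/j)^\omega$, so that $\sum_{j\le d}t_j^2\le C_\omega^2\tau^2d$. The $j$th largest coordinate exceeds $t_j$ with probability at most $\binom djt_j^{-\beta j}\le\{(ed/j)t_j^{-\beta}\}^j$.
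\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Put $\eps=\lambda_\ell/\lambda$, and note that $\sqrt d\le\lambda_\ell$. ``With high probability'' means that the failure probability tends to zero with $\eps$, uniformly in all other parameters. Constants may now depend on $\eta$, except those that define the estimator. For a probe $x$, put $\rho(x)=\prod_{j\ne a}\langle x_j,u_j\rangle$. If $x$ is independent of $\sE_Q$, then
\begin{equation}\label{eq:fresh}
\sX_Q\cdot x=\lambda\rho(x)u_{a,Q}+\sE_Q\cdot x,\qquad\EE\|\sE_Q\cdot x\|^2\le d .
\end{equation}

\medskip\noindent\textbf{Step 1: scores are reliable.} We show that, with high probability, every candidate satisfies
\begin{equation}\label{eq:score}
\text{score}\le\lambda\max_l|\rho(x^{(l)})|+C\sqrt\eps\,\lambda .
\end{equation}
Condition on the folds and on $\sE_Q$, which fixes the candidates. Put $Z=\min_l|\sE_{Q'}\cdot x^{(l)}|$. The score is at most $\lambda\max_l|\rho(x^{(l)})|+\|Z\|_{[g]}$. Since the probes have disjoint supports, $\PP(Z_i>t)\le t^{-2m}$. We apply Lemma \ref{le:trim} with $\tau=\eps^{-1/2}\lambda_\ell/\sqrt d$, for which $\tau\sqrt d=\sqrt\eps\lambda$, and take a union bound over each family. We use that $(ed/j)^j$ increases with $j\in(0,d]$.

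For F1, write $s=s_a$. There are at most $d^{2p}$ candidates, and $\PP(Z_i>t)\le t^{-\alpha m_0}$. If $m_0=2$ or $\alpha\ge2+1/s$, take $\beta=2+1/s$. Otherwise $\gamma\ge(s+1)/s$, so $\lambda_\ell\ge d^{1/2+1/(4s+2)}$, and we take $\beta=2$. In both cases, for $\omega=\omega(s)$ close enough to $1/2$, the expression in braces is at most $e\eps(ed/j)^{-c_0}$ with $c_0=c_0(\mu)>0$. Choose $g_0=\lceil2p/c_0\rceil$. The total failure probability is then at most $d^{2p}(ed/g_0)^{-2p}\sum_{j\ge1}(e\eps)^j=O(\eps)$.

For F2, there are at most $p\,4^h|\cZ_h|^{p-1}\le p(ed/h)^{4ph}$ candidates with a given $h$. Take $\beta=2m_1$ and $\omega=1/4$. For $j>\delta h/24$ we have $(ed/j)^{(m_1/2-1)j}\ge(ed/h)^{4ph}$, by the choice of $m_1$. The total failure probability is at most $p\sum_{h\ge1}\sum_{j>\delta h/24}\eps^j=O(\eps)$.

For F3, we have $p\ge3$ and so $\tau\ge\eps^{-1/2}(d/\ell)^{1/4}$. Take $\beta=2$ and $\omega=3/8$. For $j>4D_1\ell$, the expression in braces is at most $e\eps(ed/\ell)^{-1/4}$. This offsets the $(ed/\ell)^{D_1\ell}$ candidates and again gives $O(\eps)$. Thus \eqref{eq:score} holds.

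\medskip\noindent\textbf{Step 2: some merit is large.} We show that, for small $\eps$, the largest merit is at least $c_1\lambda$ with probability at least $1-\eta/2$, where $c_1=c_1(p,\mu,\eta)\in(0,1)$. Let $h_0$ be a large integer depending on $p,\mu,\eta$. Let $h$ be the least integer such that $\|u_k\|_{[h]}^2\le\delta/2$ for all $k$.

Suppose first that $h\le h_0$. By \eqref{eq:delta}, each $u_k$ has $s_k$ coordinates whose squares are at least $\delta/(2h_0)$. They define a box on which all signal entries are at least $c\lambda$ in absolute value. So the box estimate has merit at least $c\lambda/2$ with high probability.

Now let $h>h_0$, and choose the pivot $a$ with $\|u_a\|_{[h-1]}^2>\delta/2$. Every $v$ with $\|v\|\le1$ satisfies
\[
\Phi_h(v)\ge\|v\|_{[h-1]}^2,\qquad\|v\|_{[g]}^2\ge\Phi_h(v)-g/h .
\]
For each fold $Q$, the variable $\Phi_h(u_{a,Q})$ has mean at least $\delta/6$ and variance at most $1/h$. For $h_0$ large, with probability at least $1-\eta/8$, all three folds therefore satisfy
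\begin{equation}\label{eq:folds}
\Phi_h(u_{a,Q})\ge\delta/12,\qquad\|u_{a,Q}\|_{[g]}^2\ge\delta/24\quad\text{for }g\le\delta h/24 .
\end{equation}
Call a candidate \emph{good} if its level is at most $\delta h/24$ and all its probes have $|\rho|\ge c$. Suppose that a good candidate can be specified independently of $\sE_{Q'}$. By \eqref{eq:fresh} and \eqref{eq:folds}, its score is at least $c\lambda$ with high probability. By \eqref{eq:score}, some retained probe then has $|\rho|\ge c$. The retained probes are independent of $\sE_{Q''}$, so \eqref{eq:fresh} and \eqref{eq:folds} give $\|\sX_{Q''}\cdot x\|\ge c\lambda$ with high probability. It therefore suffices, for each ordering, to find a good candidate or a retained probe with $|\rho|\ge c$. There are four cases.

(i) \emph{Every $b\ne a$ has $\|u_b\|_{[h_0]}^2<3\delta/4$.} By \eqref{eq:delta}, each such $u_b$ has $s_b$ coordinates whose squares are at least $\delta/(4h_0)$. So F1 contains a good candidate, provided $h_0\ge24g_0/\delta$.

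In the other cases, fix $b\ne a$ with $\|u_b\|_{[h_0]}^2\ge3\delta/4$.

(ii) \emph{$p=2$.} As in \eqref{eq:folds}, with probability at least $1-\eta/8$ every fold of mode $b$ carries squared norm at least $\delta/12$. By Proposition \ref{pr:spec} with $\zeta^2=O(\eps^2)$, the four block estimate has $|\rho|\ge c$ with high probability.

For the last two cases we use a rounding fact. Let $w\ne0$ be the restriction of a unit vector $u$ to at most $h$ coordinates, and put $z_i={\rm sign}(w_i)\lceil\sqrt h|w_i|\rceil$. Then $z\in\cZ_h$ and $\|z\|\le2\sqrt h$. So, for every set $I$ with $w_I\ne0$,
\begin{equation}\label{eq:round}
\langle z_I/\|z_I\|,u\rangle\ge\|w_I\|^2/2 .
\end{equation}

(iii) \emph{$p\ge3$ and $h\le D_2\ell$.} For $j\ne a,b$, round the $h$ largest coordinates of $u_j$, which have squared norm at least $1/2$. In mode $b$, round the restriction $w$ of $u_b$ to the coordinates of ranks $h_0+1,\dots,h$. Then $\Phi_{h_0}(w)=\|w\|^2\ge\delta/4$. If $h_0\ge16m_1/\delta$, Lemma \ref{le:int} lets us cut the support of $w$ into $m_1$ consecutive pieces, each of squared norm at least $\delta/(16m_1)$. By \eqref{eq:round}, F2 contains a good candidate.

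(iv) \emph{$p\ge3$ and $h>D_2\ell$.} If $j\ne a$ and $\|u_j\|_{[D\ell]}^2\le1/2$, then \eqref{eq:round} gives a normalized element of $\cZ_{D\ell}$ with correlation at least $1/4$ with $u_j$. Contract all such modes of $\sX_Q$ with these vectors. The result has some order $q\le p$ and signal strength at least $4^{-p}\lambda$. Each of its factors has $\Phi_{D\ell}\ge\delta/12$; for mode $a$ this follows from \eqref{eq:folds} and $h\ge D\ell$. Since $\sqrt\ell(d/\ell)^{q/4}\le\lambda_\ell$, Proposition \ref{pr:list} supplies, with high probability, a vector of correlation at least $c$ in each remaining mode $j\ne a$. Finally, $4D_1\ell\le\delta h/24$. So F3 contains a good candidate, determined by $\sX_Q$ and the signal.

\medskip\noindent\textbf{Step 3: a large merit implies accuracy.} We show that, for small $\eps$, with probability at least $1-\eta/2$ every estimate of merit at least $c_1\lambda$ is within $C\sqrt d$ of $\sT$.

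For each pivot and ordering, at most $m_1+1$ probes are retained, and they are independent of $\sE_{Q''}$. By \eqref{eq:fresh}, with high probability each one with $\|\sX_{Q''}\cdot x\|\ge c_1\lambda$ has $|\rho(x)|\,\|u_{a,Q''}\|\ge c_1/2$. Apply Proposition \ref{pr:refine} conditionally, with a large constant $t$, to every retained probe satisfying the latter inequality. A union bound covers all the pivot estimates with failure probability at most $\eta/4$.

For the box estimate, put $\tau=c_1\lambda/2$ and $\Gamma=\{i:|\sT_i|\ge\tau\}$. This set is nonrandom and has at most $4/c_1^2$ elements. The probability that some box has $|E_i|\ge\tau$ at all of its entries is at most
\[
d^{\sum s_k}\tau^{-\alpha\prod s_k}=(d^{\gamma/\alpha}/\tau)^{\alpha\prod s_k}\le(2\eps/c_1)^2 .
\]
Also, with high probability, every fiber of $\sE$ through a point of $\Gamma$ has norm at most $\tau$. On these events, consider a box on which $|X_i|\ge2\tau$. It contains an index with $|E_i|<\tau$, and this index lies in $\Gamma$. Any index of the box that differs in one coordinate from a member of $\Gamma$ lies in $\Gamma$ too. So the whole box is contained in $\Gamma$. Each index of $\Gamma$ gives a nonrandom probe with $|\rho|\ge c_1/2$. Proposition \ref{pr:refine} and a union bound over $\Gamma$ cover the box estimate with failure probability at most $\eta/4$.

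Steps 2 and 3 give $\|\hat\sT-\sT\|_\HS\le C\sqrt d$ with probability at least $1-\eta$. The best rank-one approximation of a matricization of $\hat\sT$ is within $2\|\hat\sT-\sT\|_\HS$ of the matricization of $\sT$. Hence $\lambda\sin\angle(\hat u_k,u_k)\le2\|\hat\sT-\sT\|_\HS$.
\end{proof}

\subsection{Lower Bounds}
\begin{proof}[Proof of Theorem \ref{th:lower}]
(a) Suppose that, given $u=(u_1,\dots,u_p)$, the data have density $\Lambda_u$ with respect to a law $\PP_0$. Let $u'$ be an independent draw from the prior. Any unit vector estimator satisfies
\begin{equation}\label{eq:second}
\EE\langle\hat u_k,u_k\rangle^2\le\EE_0\big\|\EE_u\Lambda_uu_ku_k^\top\big\|_\HS\le\big\{\EE_{u,u'}\langle u_k,u_k'\rangle^2\,\EE_0\Lambda_u\Lambda_{u'}\big\}^{1/2}.
\end{equation}

If $\lambda\le c\sqrt d$, take $N(0,\sigma^2)$ noise, with $\sigma$ chosen to make the $\alpha$th absolute moment one. Take the $u_k$ independent and uniform on $\{\pm d^{-1/2}\}^d$, and put $R_k=\langle u_k,u_k'\rangle$. Then
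\[
\EE_0\Lambda_u\Lambda_{u'}=\exp(\lambda^2R_1\cdots R_p/\sigma^2)\le\exp\{c^2d(R_1^2+R_2^2)/(2\sigma^2)\}.
\]
The variables $\sqrt dR_k$ are independent and subgaussian with unit parameter. For small $c$, the Cauchy--Schwarz inequality shows that \eqref{eq:second} is $O(d^{-1/2})$.

Now let $c\sqrt d<\lambda\le cd^{\gamma/\alpha}$. Put $n_0=\prod_ks_k$ and $t=\lambda/\sqrt{n_0}$, so that $t\to\infty$. Let the noise take each of the values $\pm t$ with probability $t^{-\alpha}/2$, and be zero otherwise. Let $u_k=s_k^{-1/2}1_{S_k}$ for independent uniform $s_k$-subsets $S_k$ of $[d]$. Then \eqref{eq:ass} holds. At a cost of $n_0t^{-\alpha}=o(1)$ in total variation, we may replace the observations on the box $\prod_kS_k$ by $t$. With $\PP_0$ the law of the noise, $\Lambda_u$ is then $(2t^\alpha)^{n_0}$ times the indicator that all entries of the box equal $t$. Thus
\[
\EE_0\Lambda_u\Lambda_{u'}=(2t^\alpha)^{r_1\cdots r_p},\qquad r_j=|S_j\cap S'_j| .
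\]
Each $r_j$ takes the value $r$ with probability at most $(s_j^2/d)^r$. The pairs with $r_k=0$ contribute nothing to the expectation in \eqref{eq:second}. Those with $r_k\ge1$ and some $r_j=0$ contribute at most $s_k^2/d$. If every $r_j\ge1$, then $\gamma\prod_jr_j\le\sum_jr_j$, because $\sum_jr_j/\prod_jr_j$ is nonincreasing in each variable. As $t^\alpha\le c^\alpha d^\gamma$, for small $c$ we get $(2t^\alpha)^{\prod r_j}\le2c^\alpha d^{\sum r_j}$. These pairs therefore contribute at most $Cc^\alpha$, with $C=C(p,\mu)$. Altogether $\EE\langle\hat u_k,u_k\rangle^2\le(Cc^\alpha)^{1/2}+o(1)$, which is below $\eta$ for small $c$ and large $d$.

(b) This is the standard Fano argument \citep[cf.][]{ZX}, with vectors that obey \eqref{eq:ass}. Use the Gaussian noise above, and let $u_2,\dots,u_p$ have equal coordinates. Put $d_1=\lfloor d/2\rfloor$ and $u_1=\sqrt{1-\rho^2}\,w+\rho v$, where $\rho=c'\min\{1,\sqrt d/\lambda\}$. Here $w$ is a unit vector with equal entries on the first $d-d_1$ coordinates and zeros elsewhere. The vector $v$ has entries $\pm d_1^{-1/2}$ on the remaining coordinates. By the Varshamov--Gilbert bound, there are $e^{d_1/8}$ choices of $v$ at mutual distance at least one. For $c'\le1/2$, the corresponding $u_1$ make angles with sine at least $\rho/2$. The Kullback--Leibler divergences are at most $2\lambda^2\rho^2/\sigma^2\le2c'^2d/\sigma^2$. For small $c'$, Fano's inequality completes the proof.
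\end{proof}

\end{document}
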